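\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{df}{Definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\begin{document}

\title[Divergence of pairs of Teichm\"uller geodesics]{A short proof of the divergence criterion for pairs of Teichm\"uller geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Lenzhen and Masur: two Teichm\"uller rays diverge if their vertical foliations are topologically equivalent and the transverse measures are not mutually absolutely continuous. The proof is a length--area estimate carried out on the initial surface.
\end{abstract}

\maketitle

\section{Introduction}

Fix an oriented surface $S$ of genus $g$ with $m$ punctures, where $3g-3+m\geq 1$, and let $d$ be the Teichm\"uller metric on its Teichm\"uller space $\mathcal T(S)$. Two geodesic rays $X_1(t),X_2(t)$, which need not start at the same point, \emph{diverge} if $d(X_1(t),X_2(t))$ tends to infinity with $t$. Each ray is generated by a quadratic differential, and whether two rays diverge depends only on the vertical foliations of these differentials.

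This was established one case at a time. Masur showed that the distance stays bounded for Strebel differentials with the same core curves \cite{Ma1}, and for differentials sharing a uniquely ergodic vertical foliation \cite{Ma2}. Ivanov \cite{I} extended this to topologically equivalent foliations whose transverse measures are mutually absolutely continuous. He also proved divergence when the foliations have positive intersection number. Lenzhen and Masur \cite{LM} settled the remaining cases, and our purpose is to give a short proof of their main theorem.

Let $q_1,q_2$ be unit area quadratic differentials on $X_1,X_2$. Write $[F_1,\mu_1]$ and $[F_2,\mu_2]$ for their vertical measured foliations, and $X_1(t),X_2(t)$ for the rays they generate.

\begin{introthm}[Lenzhen--Masur]\label{main}
Assume that $F_1$ and $F_2$ are topologically equivalent. Let $\Omega$ be a minimal component, with ergodic measures $\nu_1,\dots,\nu_p$, and write
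$$\mu_1=\sum_{j=1}^p a_j\nu_j,\qquad \mu_2=\sum_{j=1}^p b_j\nu_j\qquad\text{on }\Omega.$$
If, for some index $i$, exactly one of $a_i$ and $b_i$ is zero, then $d(X_1(t),X_2(t))\to\infty$ as $t\to\infty$.
\end{introthm}

The proof in \cite{LM} follows the surfaces as they degenerate and finds a subsurface whose area is large for one flat metric and small for the other. Estimates of Maskit, Minsky, Rafi and Choi--Rafi--Series turn this into a large ratio of extremal lengths, to which Kerckhoff's formula \cite{K} applies. A second proof is implicit in the work of Walsh \cite{W}, who computed the limit of $e^{-2t}\Ext_{X(t)}(G)$ for every ray $X(t)$ and every measured foliation $G$. Theorem~\ref{main} follows from this limit, Kerckhoff's formula and Walsh's calculation of the detour metric. The main work on that route is the upper bound for extremal length, which comes from an analysis of limits of curves straightened in decompositions of the surface into rectangles. The limiting distance between two rays is studied further in \cite{Am,HLMQ,LQ}.

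We use none of these results, and we need no extremal length, hyperbolic geometry or limits of surfaces. The argument runs as follows. Suppose the distance is bounded along a sequence $t_n\to\infty$. Pull the Teichm\"uller maps $X_2(t_n)\to X_1(t_n)$ back to maps $h_n\colon X_2\to X_1$. By Lemma~\ref{energy}, the horizontal coordinate of $h_n$ has horizontal derivative bounded in $L^2$, while its vertical derivative tends to zero. Now close up a horizontal interval $J$ by a piece of vertical leaf. By Lemma~\ref{step}, the image of this curve under $h_n$ has transverse measure at least $\mu_1(J)$. The piece of leaf, however long, contributes nothing in the limit. The Cauchy--Schwarz inequality then gives $\mu_1(E)\leq M\sqrt{\mu_2(E)}$ for subsets $E$ of a transversal. This is Proposition~\ref{ac}, and it contradicts the hypothesis on the measures.

The ingredients are classical. The use of Cauchy--Schwarz is modelled on the proof that quasiconformal maps are absolutely continuous on lines \cite[Chapter II]{Ah}. The passage from convergence in the mean to convergence on almost every curve is Fuglede's \cite{Fu}. Closing up a leaf by a transversal is a standard device \cite{FLP,St}, used also in \cite[Section 3]{LM}. The splitting of an energy along a ray into horizontal and vertical parts is familiar as well; see for instance \cite{KWZ}.

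\section{Background}

\subsection{Measured foliations}
General references are \cite{FLP,St}. Every measured foliation $[F,\mu]$ below is the vertical foliation of a quadratic differential. Away from finitely many singularities it has charts in which the leaves are the lines $x=\text{constant}$ and $\mu=|dx|$. We count the punctures among the singularities; every other singularity has at least three prongs. A leaf is \emph{regular} if it does not end at a singularity. A \emph{transversal} is a path, avoiding the singularities, along which $x$ is locally strictly monotone. It need not be smooth. Closed curves are not assumed to be simple.

We use the following standard property of the lifted foliation on the universal cover of $S$ (see \cite[Expos\'e 5]{FLP} and \cite[Chapter V]{St}).
\begin{itemize}
\item[$(*)$] Each regular leaf is a properly embedded line, and a transversal meets it at most once.
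\end{itemize}
The reason is that all singularities in the cover have at least three prongs. The index formula therefore forbids a disc bounded by a leaf, by a transversal, or by a transversal and a leaf segment. A leaf that was not proper would cross some short transversal twice.

Let $\Gamma_F$ be the union of the compact leaves that connect singularities. Its complement consists of cylinders of closed leaves and of \emph{minimal components}, in which every leaf is dense. A minimal component $\Omega$ carries, up to scale, finitely many ergodic transverse measures $\nu_1,\dots,\nu_p$. They are mutually singular, and every transverse invariant measure on $\Omega$ is a nonnegative combination of them. Each $\nu_j$ gives positive mass to every transversal in $\Omega$, since its support is a nonempty closed union of leaves.

\begin{df}
The foliations $F_1$ and $F_2$ are \emph{topologically equivalent} if some homeomorphism $\phi\colon S\setminus\Gamma_{F_2}\to S\setminus\Gamma_{F_1}$, isotopic in $S$ to the identity, carries leaves of $F_2$ to leaves of $F_1$.
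\end{df}

In that case we regard $\mu_1$ as a transverse measure for $F_2$ by pulling it back under $\phi$. This is how the two measures are compared in Theorem~\ref{main}.

\subsection{Quadratic differentials and Teichm\"uller rays}
Let $q$ be a holomorphic quadratic differential of unit area on $X\in\mathcal T(S)$, with at worst simple poles at the punctures. Away from its zeros there are \emph{natural coordinates} $z=x+iy$, unique up to $z\mapsto\pm z+c$, in which $q=dz^2$. The vertical foliation has transverse measure $|dx|$, and the area element is $dx\,dy$. The charts $e^tx+ie^{-t}y$ define a Riemann surface $X(t)$, a differential $q(t)$ on it, and an area preserving map $f_t\colon X\to X(t)$. The surfaces $X(t)$, $t\geq0$, form the ray generated by $q$.

By Teichm\"uller's theorem, any $X,Y\in\mathcal T(S)$ are related by a homeomorphism $\psi\colon X\to Y$, isotopic to the identity, which is a diffeomorphism outside a finite set and has dilatation $K=e^{2d(X,Y)}$. In conformal coordinates its derivative has operator norm satisfying
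\begin{equation}\label{eq:qc}
\|D\psi\|^2\leq K\det D\psi.
\end{equation}

\section{Lemmas relating transverse measure and dilatation}

We begin with a class of closed curves whose transverse measure cannot be lowered by a homotopy.

\begin{df}
A \emph{step curve} is a closed curve $J*V$, avoiding the singularities, in which $J$ is an embedded transversal and $V$ is a leaf segment joining the endpoints of $J$. We require that $V$ start on one side of $J$ and finish on the other. It may cross $J$ in between.
\end{df}

The definition is topological, so a topological equivalence takes step curves in its domain to step curves. The next lemma is well known, and we include the proof because our curves need not be simple.

\begin{lem}\label{step}
Let $J*V$ be a step curve of $[F,\mu]$. Every piecewise smooth closed curve $\gamma$ freely homotopic to $J*V$ satisfies $\int_\gamma d\mu\geq\mu(J)$.
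\end{lem}

\begin{proof}
Take the coordinate $x$ to be increasing along $J$, and continue it along $V$. Because $S$ is oriented and $V$ finishes on the opposite side, the continuation is again increasing along $J$. So we may replace $V$, together with a short piece at each end of $J$, by a diagonal of a thin strip around $V$. This gives a closed transversal $\beta$, homotopic to $J*V$, of measure $\mu(J)$.

Lift $N$ turns of $\beta$ to a path in the universal cover. All but countably many of the leaves it crosses are regular, and by $(*)$ these are distinct and separate its endpoints. Hence any path with the same endpoints has measure at least $N\mu(J)$. The free homotopy provides such a path, made of $N$ lifts of $\gamma$ and two lifts of a fixed smooth arc $\tau$. Thus
$$N\mu(J)\leq N\int_\gamma d\mu+2\int_\tau d\mu.$$
Divide by $N$ and let $N\to\infty$.
\end{proof}

We next express a bound on the distance at time $t$ as an estimate on the initial surface. Let $f_{k,t}\colon X_k\to X_k(t)$, $k=1,2$, be the maps along the two rays, and let $\psi\colon X_2(t)\to X_1(t)$ be the Teichm\"uller map. The \emph{comparison map} at time $t$ is
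$$h=f_{1,t}^{-1}\circ\psi\circ f_{2,t}\colon X_2\to X_1.$$
It is isotopic to the identity. From now on $x+iy$ denotes a natural coordinate of $q_2$, and $x_1$ the real part of a natural coordinate of $q_1$. Outside a finite subset of $X_2$, the function $u=x_1\circ h$ is smooth and is locally defined up to sign and an additive constant. So $|\partial_xu|$ and $|\partial_yu|$ are well defined functions there.

\begin{lem}\label{energy}
If $e^{2d(X_1(t),X_2(t))}\leq K$, then
$$\int_{X_2}\left(|\partial_xu|^2+e^{4t}|\partial_yu|^2\right)dx\,dy\leq K.$$
\end{lem}

\begin{proof}
In natural coordinates,
$$D\psi=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix}Dh\begin{pmatrix}e^{-t}&0\\0&e^{t}\end{pmatrix}.$$
This matrix has first row $(\partial_xu,\,e^{2t}\partial_yu)$ and determinant $\det Dh$. By \eqref{eq:qc} the integrand is at most $K\det Dh$. The integral of $\det Dh$ is the area of $q_1$, which is $1$.
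\end{proof}

\section{Transverse measures along rays}

Theorem~\ref{main} is a consequence of the following proposition.

\begin{prp}\label{ac}
Assume that $F_1$ and $F_2$ are topologically equivalent, and let $\Omega$ be a minimal component of $F_2$. Suppose $d(X_1(t_n),X_2(t_n))$ is bounded for some sequence $t_n\to\infty$. Then there are an open horizontal segment $I\subset\Omega$ of $q_2$ and a constant $M$ such that
\begin{equation}\label{eq:ac}
\mu_1(E)\leq M\sqrt{\mu_2(E)}
\end{equation}
for every Borel set $E\subset I$.
\end{prp}

\begin{proof}
Choose $K$ with $e^{2d(X_1(t_n),X_2(t_n))}\leq K$ for all $n$. Let $h_n$ be the comparison map at time $t_n$, and put $u_n=x_1\circ h_n$. Let $Z\subset X_2$ be the countable union of the finite sets on which the $u_n$ are undefined or not smooth.

We first choose the segment. Take a coordinate rectangle $R\subset\Omega$, and let $I_y$ be its open horizontal cross-section at height $y$. By Fatou's lemma and Lemma~\ref{energy},
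$$\int\Big(\liminf_{n\to\infty}\int_{I_y}|\partial_xu_n|^2\,dx\Big)\,dy\leq K.$$
So the lower limit is finite for some cross-section $I$ that misses $Z$. After passing to a subsequence we have $t_n\geq n$ and, for some constant $M$,
\begin{equation}\label{eq:hor}
\int_I|\partial_xu_n|^2\,dx\leq M^2\qquad\text{for all }n.
\end{equation}

Next we choose a leaf. By Lemma~\ref{energy} and Cauchy--Schwarz,
$$\int_{X_2}\sum_n|\partial_yu_n|\,dx\,dy\leq\sqrt K\sum_ne^{-2t_n}<\infty.$$
Cover the nonsingular part of $X_2$ by countably many open coordinate rectangles. In each of them, by Fubini's theorem, $\sum_n|\partial_yu_n|$ is integrable over almost every vertical cross-section. Sliding along leaves preserves $|dx|$, so the leaves containing an exceptional cross-section meet $I$ in a null set. The same is true of the countably many leaves that meet $Z$ or are not regular. Let $\ell$ be any other leaf through $I$. Then
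\begin{equation}\label{eq:vert}
\lim_{n\to\infty}\int_V|\partial_yu_n|\,dy=0\qquad\text{for every compact segment }V\subset\ell,
\end{equation}
since these integrals are the terms of a convergent series.

Orient $\ell$. As $\Omega$ is minimal, $\ell\cap I$ is dense in $I$. Either the upward crossings are dense in $I$, or they miss an open subinterval, in which case the downward crossings are dense in that subinterval. Shrinking $I$ if necessary, which preserves \eqref{eq:hor}, we obtain a dense set $D\subset I$ of points at which $\ell$ crosses $I$ in the same direction.

Let $J\subset I$ be a closed interval with endpoints in $D$, and let $V$ be the segment of $\ell$ between them. Then $J*V$ is a step curve of $F_2$ contained in $\Omega$. Hence $\phi(J*V)$ is a step curve of $F_1$, and it is freely homotopic to $h_n(J*V)$. Lemma~\ref{step}, applied on $X_1$, gives
$$\mu_1(J)\leq\int_{h_n(J*V)}|dx_1|=\int_J|\partial_xu_n|\,dx+\int_V|\partial_yu_n|\,dy.$$
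Now let $E$ be a disjoint union of finitely many such intervals $J_1,\dots,J_k$, with corresponding leaf segments $V_1,\dots,V_k$. Add the inequalities, and use Cauchy--Schwarz, \eqref{eq:hor} and $\mu_2=|dx|$ to get
$$\mu_1(E)\leq M\sqrt{\mu_2(E)}+\sum_{j=1}^k\int_{V_j}|\partial_yu_n|\,dy.$$
The segments $V_j$ do not depend on $n$, so the last sum tends to zero by \eqref{eq:vert}. This proves \eqref{eq:ac} for $E$. Since $D$ is dense, every open subset of $I$ is an increasing union of such sets $E$. Thus \eqref{eq:ac} holds for open sets, and then for Borel sets by the outer regularity of $\mu_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Exchanging the rays if necessary, we may assume $a_i>0$ and $b_i=0$. If the rays do not diverge, Proposition~\ref{ac} supplies a segment $I\subset\Omega$ on which \eqref{eq:ac} holds. The ergodic measures are mutually singular, so there is a Borel set $E\subset I$ with $\nu_i(E)=\nu_i(I)>0$ and $\nu_j(E)=0$ for all $j\neq i$. Then $\mu_2(E)=0$ while $\mu_1(E)=a_i\nu_i(I)>0$, contradicting \eqref{eq:ac}.
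\end{proof}

\begin{thebibliography}{HLMQ}

\bibitem[Ah]{Ah} L. V. Ahlfors, \emph{Lectures on quasiconformal mappings}, 2nd ed., University Lecture Series 38, Amer. Math. Soc., 2006.

\bibitem[Am]{Am} M. Amano, \emph{On behavior of pairs of Teichm\"uller geodesic rays}, Conform. Geom. Dyn. 18 (2014), 8--30.

\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem[Fu]{Fu} B. Fuglede, \emph{Extremal length and functional completion}, Acta Math. 98 (1957), 171--219.

\bibitem[HLMQ]{HLMQ} G. Hu, Z. Lyu, H. Miyachi and Y. Qi, \emph{The asymptoticity of pairs of Teichm\"uller rays}, arXiv:2511.00863.

\bibitem[I]{I} N. V. Ivanov, \emph{Isometries of Teichm\"uller spaces from the point of view of Mostow rigidity}, in: Topology, ergodic theory, real algebraic geometry, Amer. Math. Soc. Transl. Ser. 2, 202 (2001), 131--149.

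\bibitem[K]{K} S. Kerckhoff, \emph{The asymptotic geometry of Teichm\"uller space}, Topology 19 (1980), 23--41.

\bibitem[KWZ]{KWZ} I. Kim, X. Wan and G. Zhang, \emph{Quasi-convexity of energy functions along Teichm\"uller geodesics}, arXiv:2608.30752.

\bibitem[LM]{LM} A. Lenzhen and H. Masur, \emph{Criteria for the divergence of pairs of Teichm\"uller geodesics}, Geom. Dedicata 144 (2010), 191--210; arXiv:0803.1867.

\bibitem[LQ]{LQ} Z. Lyu and Y. Qi, \emph{The asymptoticity of extremal length in Teichm\"uller space}, arXiv:2511.06314.

\bibitem[Ma1]{Ma1} H. Masur, \emph{On a class of geodesics in Teichm\"uller space}, Ann. of Math. 102 (1975), 205--221.

\bibitem[Ma2]{Ma2} H. Masur, \emph{Uniquely ergodic quadratic differentials}, Comment. Math. Helv. 55 (1980), 255--266.

\bibitem[St]{St} K. Strebel, \emph{Quadratic differentials}, Springer, 1984.

\bibitem[W]{W} C. Walsh, \emph{The asymptotic geometry of the Teichm\"uller metric}, Geom. Dedicata 200 (2019), 115--152; arXiv:1210.5565.

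\end{thebibliography}

\end{document}
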